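\documentclass{amsart}

\usepackage{amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZG}{\mathbb{Z}G}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[A short proof of $H_1$--semistability]{A short proof of $H_1$--semistability for holomorphically convex groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Biswas and Mj proved that $H^2(G,\ZG)$ is free abelian if $G$ is torsion-free and is the fundamental group of a smooth projective variety with holomorphically convex universal cover. We give a short proof, in which paths are pushed to infinity by ordinary Morse theory for an explicit function on the cover. The proof needs neither projectivity nor torsion-freeness, and it also gives semistability of the fundamental group at infinity.
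\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Statement of results}

Geoghegan's $H_1$--semistability conjecture predicts that $H^2(G,\ZG)$ is a free abelian group for every finitely presented group $G$ \cite{geogh, GM}. It is known for one-relator, hyperbolic, Coxeter and Artin groups, among others; see the survey \cite{manual}. Biswas and Mj \cite[Theorem 1.1]{BM} proved it for torsion-free \emph{holomorphically convex groups}, which are the fundamental groups of smooth complex projective varieties with holomorphically convex universal cover. We reprove their theorem, with fewer hypotheses.

\begin{theorem}[{See Theorem \ref{main}}]\label{intro}
If $G$ is the fundamental group of a compact connected complex manifold with holomorphically convex universal cover, then $H^2(G,\ZG)$ is free abelian.
\end{theorem}

As in \cite{BM}, the linear Shafarevich theorem \cite{ekpr} gives a corollary.

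\begin{cor}[{See Corollary \ref{linear}}]
For every linear projective group $G$, with or without torsion, $H^2(G,\ZG)$ is free abelian.
\end{cor}

The same argument gives the homotopical form of semistability.

\begin{prop}[{See Proposition \ref{pi1}}]
An infinite group $G$ as in Theorem \ref{intro} is one-ended and semistable at infinity. If it has cohomological dimension two, it is a duality group with $\Z$--free dualizing module.
\end{prop}

The proof in \cite{BM}, which is the only earlier one we know, passes to a minimal surface $X$ and embeds $H^2(G,\ZG)$ in $\pi_2(X)$ by a spectral sequence and Poincar\'e duality. Its main step is the freeness of $\pi_2(X)$, due to Gurjar \cite{gurj} and Deligne. That step rests on theorems about the homology of singular Stein spaces \cite{an, nar, GorMac} and on a Mayer--Vietoris analysis of the exceptional curves of the Cartan--Remmert reduction.

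We use none of these results. We work on the smooth universal cover, in any dimension, and never examine the exceptional fibers: they lie in a hypersurface, and a path can be moved off a hypersurface. Apart from textbook facts recalled in Section \ref{prelim}, the ingredients are
\begin{enumerate}
\item an exhaustion function whose Levi form has two positive eigenvalues off a hypersurface (Lemma \ref{rho}),
\item the usual estimate for the Morse index (Lemma \ref{morse}), and
\item a modification \eqref{psi} of the exhaustion function, which has no critical point on the hypersurface in the relevant range (Proposition \ref{push}).
\end{enumerate}

The last item is the new point. The index estimate is that of Andreotti and Frankel \cite{af}; see \cite{sorani} for partially positive Levi forms. Setting aside a hypersurface that contains the bad locus is a classical device in the topology of Stein spaces \cite{nar, hamm}, and exhaustions with a degenerate Levi form are studied in \cite{nr}. The division into cases by the dimension of the reduction, and the idea for the one-dimensional case, come from \cite{gurj, BM}. The link between semistability and freeness is due to Geoghegan and Mihalik \cite{GM}; we prove the little of it that we need.

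\section{Preliminaries}\label{prelim}

\subsection{Holomorphic convexity}

An \textbf{exhaustion function} on a manifold is a smooth real function $\rho$ such that every set $\{\rho\le c\}$ is compact. On a complex manifold, its \textbf{Levi form} is
$$L_\rho(v)\,=\,\sum_{j,k}\frac{\partial^2\rho}{\partial z_j\partial\bar z_k}\,v_j\bar v_k\,.$$
A connected complex manifold $M$ is \textbf{holomorphically convex} if each infinite closed discrete subset has an unbounded image under some holomorphic function on $M$. Such a manifold has the following two standard properties.
\begin{enumerate}
\item[(a)] It has an exhaustion function $\rho_0$ with $L_{\rho_0}\ge0$, namely a suitable sum $\sum|f_j|^2$ with $f_j$ holomorphic \cite[Chapter I, \S6]{dem}.
\item[(b)] There is a proper holomorphic surjection $\phi:M\to Y$, with connected fibers, onto a normal Stein space, and every automorphism of $M$ descends to $Y$. This is the \textbf{Cartan--Remmert reduction} \cite{rem, cartan}.
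\end{enumerate}
We also use Remmert's proper mapping theorem (a proper holomorphic map sends closed analytic sets to closed analytic sets) and two consequences of Cartan's Theorem B \cite{gr}. On a reduced Stein space $Y$, global holomorphic functions give coordinates near any smooth point, and any closed analytic subset other than $Y$ lies in the zero set of a holomorphic function that is not identically zero.

\subsection{Cohomology at infinity}

Coefficients are $\Z$ unless indicated. Let $X$ be a finite connected complex with fundamental group $G$ and universal cover $M$. Then $H^*(X,\ZG)=H^*_c(M)$ \cite[Proposition 3H.5]{hatcher}. A $K(G,1)$ is obtained from $X$ by attaching cells of dimension at least three, so there is an injection
\begin{equation}\label{embed}
H^2(G,\ZG)\,\hookrightarrow\, H^2_c(M)\,.
\end{equation}
If $G$ acts properly, cocompactly and cellularly on a contractible complex $Y$, then
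\begin{equation}\label{contr}
H^*(G,\ZG)\,\cong\, H^*_c(Y)\,;
\end{equation}
see \cite[VIII.7]{brown} or \cite[Appendix F.2]{davis}. (For torsion-free $G$, this is the previous identification applied to $Y/G$.)

A pair of spaces $(U,V)$ is \textbf{$1$--connected} if every map $(D^q,\partial D^q)\to(U,V)$ with $q\in\{0,1\}$ is homotopic, as a map of pairs, to a map into $V$. In that case $H_0(U,V)=H_1(U,V)=0$.

\section{Topology of holomorphically convex manifolds}\label{top}

In this section $M$ is a connected holomorphically convex manifold whose reduction $\phi:M\to Y$ satisfies $\dim Y\ge2$.

\subsection{An exhaustion function}

\begin{lemma}\label{rho}
There are an exhaustion function $\rho$ and a holomorphic function $h\not\equiv0$ on $M$ such that $L_\rho$ has at least two positive eigenvalues wherever $h\neq0$.
\end{lemma}

\begin{proof}
Choose holomorphic functions $f_1,f_2$ on $Y$ that are part of a coordinate system at some smooth point. Put $F=(f_1,f_2)\circ\phi:M\to\C^2$, and let $A\subset M$ be the analytic set where $dF$ has rank less than two. The set $F(M)$ has interior points, while $F(A)$ has measure zero by Sard's theorem. So the analytic set $\phi(A)$ is not all of $Y$, and some nonzero holomorphic function on $Y$ vanishes on it. Let $h$ be the pullback of this function, and let $\rho=\rho_0+|F|^2$. Then $L_\rho(v)\ge|dF(v)|^2$, and $dF$ has rank two wherever $h\ne0$.
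\end{proof}

\subsection{Pushing paths to infinity}

\begin{lemma}\label{morse}
Let $a<b$ be regular values of an exhaustion function $\psi$ on $M$. Suppose that $L_\psi$ has at least two positive eigenvalues at each critical point in $\psi^{-1}[a,b]$. Then the pair $(\{\psi\ge a\},\{\psi\ge b\})$ is $1$--connected.
\end{lemma}

\begin{proof}
Since $\psi^{-1}[a,b]$ is compact, a $C^2$--small perturbation supported in its interior preserves both the hypothesis and the pair. We may therefore assume that the critical points in this set are nondegenerate \cite[\S2]{milnor}.

At one of them, let $Q$ be the real Hessian, and let $P$ be a two-dimensional complex subspace on which $L_\psi$ is positive definite. If $Q$ had at most one positive eigenvalue, we would have $Q\le0$ on a real hyperplane $W$. The complex hyperplane $W\cap iW$ contains a nonzero $v\in P$, and then
$$0\,\ge\, Q(v)+Q(iv)\,=\,4L_\psi(v)\,>\,0\,,$$
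which is absurd. So these critical points have index at least two for $-\psi$. Hence, up to homotopy, $\{\psi\ge a\}$ arises from $\{\psi\ge b\}$ by attaching cells of dimension at least two \cite[\S3]{milnor}.
\end{proof}

Fix $\rho$ and $h$ as in Lemma \ref{rho}, and write $U_t=\{\rho>t\}$.

\begin{prop}\label{push}
If $t<T$ and $T$ is a regular value of $\rho$, then the pair $(U_t,U_T)$ is $1$--connected.
\end{prop}

\begin{proof}
Let $\gamma:(D^q,\partial D^q)\to(U_t,U_T)$ be a map, with $q\in\{0,1\}$. The zero set of $h$ is nowhere dense and does not disconnect any ball. After a homotopy of pairs, we may thus assume that $h$ has no zero on $\gamma(D^q)$. Rescale $h$ so that $|h|\le1$ on the compact set $\{\rho\le T\}$. Consider the exhaustion function
\begin{equation}\label{psi}
\psi\,=\,|h|^2e^{k(\rho-t)}+e^{l(\rho-T)}\,,
\end{equation}
with constants $k,l>0$ chosen as follows. First take $k$ so large that the first summand exceeds $3$ on $\gamma(D^q)$, and put $B=2+e^{k(T-t)}$. Then take $l$ so large that the second summand exceeds $B+1$ on $\gamma(\partial D^q)$, and that the interval
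$$I\,=\,\big[\,T,\ T+l^{-1}\log(B+1)\,\big]$$
contains no critical value of $\rho$. This is possible because the critical values of $\rho$ form a closed set. Finally, pick regular values $a\in(2,3)$ and $b\in(B,B+1)$ of $\psi$.

We have $\psi\le2$ on $\{\rho\le t\}$ and $\psi\le B$ on $\{\rho\le T\}$. Therefore $\gamma$ factors as
$$(D^q,\partial D^q)\,\longrightarrow\,(\{\psi\ge a\},\{\psi\ge b\})\,\subset\,(U_t,U_T)\,,$$
and it suffices to check the hypothesis of Lemma \ref{morse}. Let $x\in\psi^{-1}[a,b]$.

If $h(x)=0$, then the first summand of \eqref{psi} vanishes at $x$ together with its differential. So $e^{l(\rho(x)-T)}\in[a,b]$, which gives $\rho(x)\in I$. Hence $d\psi=l\psi\,d\rho\ne0$ at $x$, and $x$ is not a critical point.

If $h(x)\ne0$, then near $x$ we have $\psi=e^u+e^w$, where $u=\log|h|^2+k(\rho-t)$ and $w=l(\rho-T)$. As $\log|h|^2$ is pluriharmonic,
$$L_\psi\,\ge\, e^uL_u+e^wL_w\,=\,(ke^u+le^w)\,L_\rho\,.$$
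So $L_\psi$ has at least two positive eigenvalues at $x$.
\end{proof}

\subsection{Second cohomology with compact supports}

\begin{cor}\label{free}
The group $H^2_c(M)$ is free abelian.
\end{cor}

\begin{proof}
Choose regular values $t_0<t_1<\cdots$ of $\rho$, tending to infinity, with $t_0<\min\rho$, and put $V_i=U_{t_i}$. Then $V_0=M$ and $H^2_c(M)=\varinjlim H^2(M,V_i)$. The homology of $(V_i,V_{i+1})$ vanishes in degrees $0$ and $1$ by Proposition \ref{push}. It is finitely generated, being the homology of the compact manifold $\rho^{-1}[t_i,t_{i+1}]$ relative to $\rho^{-1}(t_{i+1})$. By universal coefficients, the cohomology sequence of the triple $(M,V_i,V_{i+1})$ gives an exact sequence
$$0\longrightarrow H^2(M,V_i)\longrightarrow H^2(M,V_{i+1})\longrightarrow\Hom(H_2(V_i,V_{i+1}),\Z)\,,$$
whose last term is free. So each group in the direct system is the direct sum of its predecessor and a free group. Since $H^2(M,V_0)=0$, the limit is free.
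\end{proof}

\section{Semistability}

Throughout this section, $X$ is a compact connected complex manifold with fundamental group $G$ and holomorphically convex universal cover $M$. The reduction of $M$ is $\phi:M\to Y$.

\subsection{Proof of the main theorem}

\begin{theorem}\label{main}
The group $H^2(G,\ZG)$ is free abelian.
\end{theorem}

\begin{proof}
If $\dim Y\ge2$, then $H^2(G,\ZG)$ is a subgroup of a free abelian group, by \eqref{embed} and Corollary \ref{free}. If $Y$ is a point, then $M$ is compact, so $G$ is finite and $H^2(G,\ZG)=0$.

Suppose that $\dim Y=1$, so that $Y$ is a noncompact Riemann surface. A lift of $\phi$ to the universal cover of $Y$ is constant on the fibers of $\phi$, because they are connected. It therefore descends to a section of that cover. Thus $Y$ is simply connected, and hence homeomorphic to $\mathbb R^2$. Since $\phi$ is proper and surjective, the induced action of $G$ on $Y$ is proper and cocompact. It preserves a triangulation, lifted from a triangulation of the compact Riemann surface $Y/G$ with the branch points among its vertices. By \eqref{contr}, $H^2(G,\ZG)\cong H^2_c(\mathbb R^2)=\Z$.
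\end{proof}

\subsection{Consequences}

\begin{cor}\label{linear}
If $\Gamma$ is the fundamental group of a smooth complex projective variety and embeds in some $\mathrm{GL}(n,\C)$, then $H^2(\Gamma,\Z\Gamma)$ is free abelian.
\end{cor}

\begin{proof}
The universal cover of such a variety is holomorphically convex \cite{ekpr}, so Theorem \ref{main} applies.
\end{proof}

When $G$ is one-ended, it is called \textbf{semistable at infinity} if the fundamental groups of a cofinal sequence of connected neighborhoods of infinity in $M$, based along a proper ray, satisfy the Mittag-Leffler condition \cite[Chapter 16]{geogh}.

\begin{prop}\label{pi1}
If $G$ is infinite, it is one-ended and semistable at infinity. If it has cohomological dimension two, it is a duality group with $\Z$--free dualizing module.
\end{prop}

\begin{proof}
Suppose that $\dim Y\ge2$. Proposition \ref{push}, applied to $(M,V_i)$ and $(V_i,V_{i+1})$, shows that each $V_i$ is connected and that each map $\pi_1(V_{i+1})\to\pi_1(V_i)$ is onto. If $\dim Y=1$, then $Y$ is $\C$ or the disc, and $G$ acts properly and cocompactly by Euclidean or hyperbolic isometries. So $G$ is quasi-isometric to a closed surface group. Both properties are quasi-isometry invariants of finitely presented groups \cite{brick}, and the first assertion follows.

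A finitely presented group of cohomological dimension two is of type $FP$. One-endedness gives $H^i(G,\ZG)=0$ for $i=0,1$. The second assertion now follows from Theorem \ref{main} and the Bieri--Eckmann criterion \cite[VIII.10.1]{brown}.
\end{proof}

\begin{rmk}
When $X$ is a surface, we also recover the exact sequence of \cite[Theorem 4.7]{BM} and the Gurjar--Deligne theorem. Let $K\supset X$ be the $K(G,1)$ used for \eqref{embed}. The Hurewicz theorem gives $H^3(K,X;\ZG)=\Hom_G(\pi_2(X),\ZG)$. Poincar\'e duality gives $H^2_c(M)=\pi_2(X)$ and $H^3_c(M)=0$. So the sequence of the pair $(K,X)$ reads
$$0\to H^2(G,\ZG)\to\pi_2(X)\to\Hom_G(\pi_2(X),\ZG)\to H^3(G,\ZG)\to0\,.$$
The image of $\pi_2(X)$ is a countable subgroup of a product of copies of $\Z$, and is therefore free \cite{specker}. By Theorem \ref{main}, $\pi_2(X)$ is free abelian. The exact sequence is special to surfaces: it fails for the product of an abelian surface and $\mathbb P^1$.
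\end{rmk}

\end{document}
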